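\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pU}{\hat p_{\mathrm U}}
\newcommand{\pH}{\hat p_{\mathrm H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\rd}{\,\mathrm d}
\allowdisplaybreaks

\title{Sharp variance-ratio bounds for harmonic Bayesian prediction\\ under $\alpha$-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the normal model with known variances in dimension $d\ge3$, we study when the Bayesian predictive density under Stein's harmonic prior dominates the best invariant one under $\alpha$-divergence loss. We prove domination on a range of variance ratios strictly larger than the one conjectured by Maruyama and Ohnishi, and show that a restriction on the ratio is in general necessary. We find the optimal bound in high dimensions for $\alpha\le0$, which includes Hellinger loss. For $\alpha\le-4/5$, the same bound is necessary and sufficient for domination in all dimensions at once.
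\end{abstract}

\section{Introduction}
Suppose that $X\sim N_d(\mu,v_xI)$ is observed and that the density of an independent $Y\sim N_d(\mu,v_yI)$ is to be predicted. Throughout, $d\geq3$, the variances are known, $r=v_x/v_y$, and $\phi(\cdot,v)$ is the $N_d(0,vI)$ density. For $\alpha\in(-1,1)$ put $\beta=(1-\alpha)/2$. The $\alpha$-divergence risk of a predictive density $\hat p$ is
\[
R_\alpha(\mu,\hat p)=\frac1{\beta(1-\beta)}\left\{1-\iint\hat p^{1-\beta}(y\mid x)\,\phi^\beta(y-\mu,v_y)\,\phi(x-\mu,v_x)\rd x\rd y\right\}.
\]
The case $\alpha=0$ is Hellinger loss. The limits $\alpha\to-1$ and $\alpha\to1$ are the Kullback--Leibler loss and its reverse.

By \cite{CG}, the Bayes solution for a prior $\pi$ is
\[
\hat p_\pi(y\mid x)\propto\left\{\int\phi^\beta(y-\mu,v_y)\phi(x-\mu,v_x)\pi(\mu)\rd\mu\right\}^{1/\beta}.
\]
The uniform prior gives $\pU(y\mid x)=\phi(y-x,v_y+\beta v_x)$, which is best invariant and minimax with constant risk \citep[Appendix A]{MO}. We write $\pH$ for the Bayes solution under the harmonic prior $\|\mu\|^{-(d-2)}$.

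At the two endpoints, $\pH$ dominates $\pU$ for every $r$. For $\alpha=1$ this follows from \cite{Stein}. For $\alpha=-1$ it is due to \cite{Komaki}, and \cite{GLX} extended it to superharmonic priors. For $|\alpha|<1$, \cite{GMD} improved on $\pU$ by normal densities with a shrunken mean; see \cite{LM} and \cite{GMY} for further work on normal predictive densities.

The closest earlier work is \cite{MO}, published as \cite{MMO}; our references are to the former. They proved that $\pH$ dominates $\pU$ if $2/(1-\alpha)$ is an integer and
\begin{equation}\label{old}
r\le\frac{d+2}{d(1+\alpha)}.
\end{equation}
For other $\alpha$ their bound is smaller, and it tends to zero as $2/(1-\alpha)$ decreases to an integer. They conjectured that \eqref{old} suffices for every $\alpha$. We know of no later improvement.

In this paper we prove the conjecture and then ask how large $r$ can be. The answer involves the unique positive root $r_*(\alpha)$ of
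\begin{equation}\label{rstar}
(1+\beta r)^{\beta(2-\beta)}=1+\beta^2r.
\end{equation}
\begin{description}
\item[Non-asymptotic results]\leavevmode
\begin{enumerate}
\item For every $\alpha$ and $d$, $\pH$ dominates $\pU$ if $r$ is at most
\begin{equation}\label{rd}
r_d(\alpha)=\frac4{1-\alpha^2}\cdot\frac{2\sqrt{d-1}-1-\alpha}{(\sqrt{d-1}+1)\left\{(1+\alpha)\frac{d-2}d+(1-\alpha)\frac d{d+2}\right\}}.
\end{equation}
This exceeds \eqref{old} and is at least $2/(1-\alpha^2)$ (Theorem \ref{thm:main}).
\item For $\alpha\le-4/5$, $\pH$ dominates $\pU$ in every dimension $d\ge3$ if and only if $r\le r_*(\alpha)$ (Theorem \ref{thm:iff}).
\item If $1+\alpha\ge4/d$, then $\pH$ is not minimax for large $r$. If $1+\alpha\le1/d$, it dominates for every $r$. For $d\ge20$ the gap between these two cases is reduced to an interval whose length is exponentially small in $d$ (Theorem \ref{thm:allr}).
\end{enumerate}
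\item[Asymptotic results]
For every $\alpha$ and $r$, a variational formula decides domination in high dimensions, apart from a boundary case (Theorem \ref{thm:ld}). For $\alpha\le0$ the threshold is exactly $r_*(\alpha)$. For $\alpha\ge0$ the order $1/(1-\alpha)$ of \eqref{rd} cannot be improved (Theorem \ref{thm:threshold}).
\end{description}

Section \ref{sec:risk} recalls the form of the risk difference and gives the asymptotic results. Section \ref{sec:harmonic} gives the non-asymptotic results. The longer proofs are collected in Appendices \ref{app:ld}--\ref{app:barrier}.

\section{Risk difference under $\alpha$-divergence loss}\label{sec:risk}
Put
\[
p=\frac1\beta,\quad q=p-1,\quad a=\frac d2-1,\quad s=\beta^2r,\quad\gamma=\frac1{1+\beta r},\quad\chi=\frac{(a+1)q}p=\frac{d(1+\alpha)}4.
\]
The harmonic prior is homogeneous, so we may rescale to $v_x\gamma=1$. A radial function of $w\in\mathbb R^d$ is also regarded as a function of $z=\|w\|^2/2$, and a prime denotes $\partial/\partial z$. Let $P_tf(w)=E[f(w+\sqrt tZ)]$ with $Z\sim N_d(0,I)$. The generator of $P_t$ is $\cA f=\Delta f/2=zf''+(a+1)f'$. Completing the square gives, for $tc<1$,
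\begin{equation}\label{tilt}
P_t[e^{cz}f](w)=(1-tc)^{-d/2}e^{cz/(1-tc)}\,E\left[f\left(\frac w{1-tc}+\sqrt{\frac t{1-tc}}\,Z\right)\right].
\end{equation}

The following reduction is from \citet[Section 2 and Appendix B]{MO}. The marginal density of $N_d(\mu,I)$ under the harmonic prior is proportional to
\[
m(z)=\int_0^1\lambda^{a-1}e^{-\lambda z}\rd\lambda.
\]
Define
\[
h_t=(P_tm^p)^{1/p},\qquad h=h_s,\qquad j=m^qP_s[h^{-q}],\qquad J(\mu)=E[j(W)],\quad W\sim N_d(\mu,I).
\]
With $w=\gamma x+(1-\gamma)y$, one has $\pH=\pU\,m^p(w)/h^p(x)$. Also $\pU^{1-\beta}\phi^\beta(y-\mu,v_y)\phi(x-\mu,v_x)$ is $\gamma^{(1-\beta)d/2}$ times a density under which $w\sim N_d(\mu,I)$ and $x-w\sim N_d(0,sI)$ are independent. Hence
\begin{equation}\label{diff}
R_\alpha(\mu,\pU)-R_\alpha(\mu,\pH)=\frac{\gamma^{(1-\beta)d/2}}{\beta(1-\beta)}\{J(\mu)-1\}.
\end{equation}
Thus $\pH$ dominates $\pU$ if $J>1$ everywhere, and $\pH$ is not minimax if $J(\mu)<1$ for some $\mu$.

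Two functions of $b\in(0,1/p)$ govern the size of $J$:
\[
A(b)=\log b-\frac qp\log(1-pb),\qquad B(b)=\log b-\frac pq\log(1-qb).
\]
The first describes $h$, and the second describes how large $h$ may be if $j\ge1$ is to hold. Put $\bar b=s/(1+ps)$.

\begin{lemma}\label{lem:h}
For $0<b\le\bar b$ and $z\ge0$,
\[
\frac1ae^{(a+1)\{A(b)-\log s\}-bz/s}\le h(z)\le s^{-a}\int_0^{\bar b}t^{a-1}(1-pt)^{-\chi}e^{-tz/s}\rd t.
\]
\end{lemma}
\begin{proof}
By \eqref{tilt}, $(P_se^{-p\lambda z})^{1/p}=(1+ps\lambda)^{-(a+1)/p}e^{-bz/s}$ with $b=s\lambda/(1+ps\lambda)$. The lower bound follows from $m(z)\ge a^{-1}\lambda^{a+1}e^{-\lambda z}$ for $\lambda\le1$. The upper bound is Minkowski's integral inequality, followed by the change of variable from $\lambda$ to $b$.
\end{proof}

The difference $B-A$ tends to $0$ as $b\to0$ and to $-\infty$ as $b\to1/p$, and
\begin{equation}\label{BA}
B'(b)-A'(b)=\frac{1-(p+q)b}{(1-pb)(1-qb)}.
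\end{equation}
So it has a unique zero $b_*$, and is positive before $b_*$ and negative after it. At $b=t/\{p(1+t)\}$,
\begin{equation}\label{K}
q\{B(b)-A(b)\}=K(t):=(2-\beta)\log(1+t)-p\log(1+t/p).
\end{equation}
The point $\bar b$ corresponds to $t=\beta r$. Therefore \eqref{rstar} has a unique positive root, and $r\le r_*(\alpha)$ if and only if $\bar b\le b_*$.

\subsection{Asymptotics}
Let $\hat A$ be the least concave majorant of $A$ on $(0,\bar b]$. Let $\eta(b)=b/\{s(1-qb)\}$, which increases to $\eta(\bar b)=1/(1+s)$. For $u,\theta\ge0$ define
\begin{align*}
\psi(u)&=\max_{0<\lambda\le1}(\log\lambda-\lambda u),\\
\Psi(u)&=q\min_{0<b\le\bar b}\{B(b)-\hat A(b)+\psi(u)-\log\eta(b)+\eta(b)u\},\\
I_\theta(u)&=\sup_{c>-1}\left\{\log(1+c)+\frac{\theta c}{1+c}-cu\right\},\qquad
\Xi(\theta)=\sup_{u\ge0}\{\Psi(u)-I_\theta(u)\}.
\end{align*}
None of these depends on $d$.

\begin{thm}\label{thm:ld}
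Fix $\alpha\in(-1,1)$ and $r>0$.
\begin{enumerate}
\item If $d\to\infty$ and $\|\mu\|^2/d\to\theta$, then $(2/d)\log J(\mu)\to\Xi(\theta)$. In particular, if $\Xi(\theta)<0$ for some $\theta\ge0$, then $\pH$ is not minimax for all large $d$.
\item If $\Xi(\theta)>0$ for all $\theta\ge0$, then $\pH$ dominates $\pU$ for all large $d$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:ld}.
\end{proof}

Determining the sign of $\Xi$ leads to the following result.

\begin{thm}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item Let $\alpha\le0$. If $r<r_*(\alpha)$, then $\pH$ dominates $\pU$ for all large $d$. If $r>r_*(\alpha)$, then $\pH$ is not minimax for all large $d$.
\item There is an absolute constant $C$ such that, if $\alpha\ge0$ and $r\ge C/(1-\alpha)$, then $\pH$ is not minimax for all large $d$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:threshold}.
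\end{proof}

\begin{remark}
For Hellinger loss, \eqref{rstar} reads $(1+r/2)^3=(1+r/4)^4$, and $r_*(0)\approx20.9$. The bound \eqref{old} tends to $1$ in this case.
\end{remark}

\section{Improvement under the harmonic prior and its limits}\label{sec:harmonic}
Differentiating $P_t[h_t^{-q}]$ in $t$ gives the identity of \citet[Theorem 2.2]{MO},
\begin{equation}\label{identity}
j-1=-2q\,m^q\int_0^sP_t\left[h_t^{-q-1/2}\,\Delta h_t^{1/2}\right]\rd t.
\end{equation}
They controlled the sign of $\Delta h_t^{1/2}$ by expanding $m^p$ as a $p$-fold integral, which requires an integer $p$. We use a differential inequality in $z$ instead. Put
\[
\delta=\sqrt{d-1},\qquad L=q\,\frac{d-2}d+\frac d{d+2},\qquad\text{so that}\quad r_d(\alpha)=\frac{p^2}q\cdot\frac{p\delta-q}{(\delta+1)L}.
\]

\begin{thm}\label{thm:super}
Let $t>0$. If $t\le\beta^2r_d(\alpha)$, or if $\chi\le1/4$, then $\Delta h_t^{1/2}<0$ on $\mathbb R^d$.
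\end{thm}
\begin{proof}
See Appendix \ref{app:super}.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\alpha\in(-1,1)$. If $r\le r_d(\alpha)$, then $\pH$ dominates $\pU$. Moreover
\[
r_d(\alpha)>\frac{d+2}{d(1+\alpha)},\qquad r_d(\alpha)\ge\frac2{1-\alpha^2},\qquad\lim_{d\to\infty}r_d(\alpha)=\frac4{1-\alpha^2}.
\]
\end{thm}
\begin{proof}
Domination follows from \eqref{diff}, \eqref{identity} and Theorem \ref{thm:super}. Write
\[
\frac{p\delta-q}{\delta+1}=\frac\delta{\delta+1}+q\,\frac{d-2}{(\delta+1)^2}.
\]
This exceeds $1/2$, and it is at least $L/2$ because $(\delta+1)^2\le2d$. The two inequalities follow from $L\le pd/(d+2)$, $p/q=2/(1+\alpha)$ and $p^2/q=4/(1-\alpha^2)$. The limit is clear from \eqref{rd}.
\end{proof}

To reach $r_*(\alpha)$ we give up the pointwise sign in \eqref{identity} and compare $h$ directly with an explicit mixture of normal densities.

\begin{thm}\label{thm:barrier}
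Let $\alpha\le-4/5$ and $d\ge6$. Then $j>1$ on $\mathbb R^d$ in each of the following cases.
\begin{enumerate}
\item $\chi<1$ and $\chi\log a-\log(1-\chi)\le a^2/(a+5/2)$, with $r$ arbitrary. This condition holds whenever $\chi\le3/4$.
\item $\chi\ge3/4$ and $r\le r_*(\alpha)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:barrier}.
\end{proof}

\begin{thm}\label{thm:iff}
Let $-1<\alpha\le-4/5$. Then $\pH$ dominates $\pU$ in every dimension $d\ge3$ if and only if $r\le r_*(\alpha)$.
\end{thm}
\begin{proof}
Necessity is Part 1 of Theorem \ref{thm:threshold}. For sufficiency, use Theorem \ref{thm:barrier} when $d\ge6$. When $d\le5$ we have $\chi\le1/4$, so Theorem \ref{thm:super} and \eqref{identity} apply.
\end{proof}

\begin{remark}
At $\alpha=-4/5$ the bound proved by \cite{MO} is below $0.06$ and the conjectured bound \eqref{old} is at most $25/3$, whereas $r_*(\alpha)\approx4.2\times10^4$.
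\end{remark}

We next fix $d$ and ask for which $\alpha$ no restriction on $r$ is needed.

\begin{thm}\label{thm:allr}
Recall that $\chi=d(1+\alpha)/4$.
\begin{enumerate}
\item If $\chi\le1/4$, or if $d\ge20$ and $\chi\le1-ae^{5/2-a}$, then $\pH$ dominates $\pU$ for every $r>0$.
\item If $\chi\ge1$, then $\pH$ is not minimax for all large $r$.
\end{enumerate}
\end{thm}
\begin{proof}
The first case of Part 1 follows from Theorem \ref{thm:super} and \eqref{identity}. In the second case $\alpha<-4/5$ and
\[
\chi\log a-\log(1-\chi)\le a-\frac52\le\frac{a^2}{a+5/2},
\]
so Theorem \ref{thm:barrier} applies.

For Part 2, note that $m\asymp(1+z)^{-a}$, and that $\chi\ge1$ means $ap\ge d/2$. Hence
\[
M_s:=s^{ap}(2\pi s)^{-d/2}\int_{\|w\|\le\sqrt s}m^p(w)\rd w\to\infty\qquad(s\to\infty).
\]
Restricting the integral $P_sm^p$ to this ball gives
\[
s^{ap}h^p(x)\ge M_s\exp\{-(\|x\|/\sqrt s+1)^2/2\}.
\]
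Since $q/p<1$, it follows that
\[
j(w)\le CM_s^{-q/p}\{s^am(w)\}^q\,e^{C\|w\|^2/s},
\]
with $C$ independent of $s$. Take $\|\mu\|=\sqrt s$. Then $E[e^{2C\|W\|^2/s}]$ is bounded for large $s$. The variable $s^am(W)$ is bounded when $\|W\|\ge\sqrt s/2$, and is $O(s^a)$ on the complementary event, whose probability is exponentially small in $s$. By the Cauchy--Schwarz inequality, $J(\mu)=O(M_s^{-q/p})\to0$.
\end{proof}

Let $\bar r(\alpha)$ be the supremum of those $r_0$ for which $\pH$ dominates $\pU$ for all $d\ge3$ and all $r\le r_0$. We have shown that $\bar r(\alpha)=r_*(\alpha)$ for $\alpha\le-4/5$, and that
\[
\frac2{1-\alpha^2}\le\bar r(\alpha)\le
\begin{cases}r_*(\alpha),&-4/5<\alpha\le0,\\ C/(1-\alpha),&0<\alpha<1.\end{cases}
\]
We expect $\bar r(\alpha)=r_*(\alpha)$ for all $\alpha\le0$, but for $-4/5<\alpha\le0$ we have proved domination below $r_*(\alpha)$ only in high dimensions. The exact value of $\bar r(\alpha)$ for $\alpha>0$ also remains open.

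\appendix
\section{Proof of Theorem \ref{thm:ld}}\label{app:ld}
In this appendix, constants depend only on $\alpha$ and $r$.

\subsection{The limit of $j$}
We show that $(2/d)\log j(w)\to\Psi(u)$ whenever $\|w\|^2/d\to u<\infty$.

The lower bound of Lemma \ref{lem:h} says, for fixed $z$, that $A$ lies below an affine function of $b$. It therefore remains true with $\hat A$ in place of $A$. Bounding the integrals for $m$ and in Lemma \ref{lem:h} by the maxima of their integrands, we get
\begin{equation}\label{laplace}
\frac2d\log m(w)\to\psi(u),\qquad\frac2d\log h(x)\to\max_{0<b\le\bar b}\{\hat A(b)-bv/s\}-\log s\quad\text{if }\frac{\|x\|^2}d\to v.
\end{equation}
The lower bound on $h$ and \eqref{tilt} with $c=qb/s$ give, for every $b\in(0,\bar b]$,
\begin{equation}\label{upperj}
P_s[h^{-q}]\le a^q\exp\left[q(a+1)\{B(b)-\hat A(b)-\log\eta(b)\}+q\eta(b)z\right].
\end{equation}
Hence $\limsup(2/d)\log j(w)\le\Psi(u)$.

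Conversely, let $b$ attain the minimum in $\Psi(u)$. Up to a constant, the function minimized is
\[
-\hat A(b)-\frac1q\log(1-qb)+\frac{bu}{s(1-qb)}.
\]
The derivative of its last two terms is $v/s$, where $v=s/(1-qb)+u/(1-qb)^2$. Since $\hat A$ is concave, the first-order condition shows that the same $b$ attains the maximum in \eqref{laplace} for this $v$. Apply \eqref{tilt} with $c=qb/s$ and $f=h^{-q}e^{-cz}$. The normal vector $\tilde X$ on its right side satisfies $\|\tilde X\|^2/d\to v$ in probability. By \eqref{laplace}, $(2/d)\log f(\tilde X)\to-q\{\hat A(b)-\log s\}$ in probability. So the right side of \eqref{upperj} is also a lower bound, up to a factor $e^{o(d)}$, and the claim follows.

\subsection{Proof of Part 1}
Since $E[e^{-c\|W\|^2/2}]=(1+c)^{-d/2}\exp[-c\|\mu\|^2/\{2(1+c)\}]$, the G\"artner--Ellis theorem shows that $U_d=\|W\|^2/d$ satisfies the large deviation principle with speed $d/2$ and good rate function $I_\theta$. By Varadhan's lemma,
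\[
(2/d)\log E[e^{(d/2)F(U_d)}]\to\sup(F-I_\theta)
\]
for each continuous $F$ with $\limsup d^{-1}\log E[e^{dF(U_d)}]<\infty$ \citep[Theorems 2.3.6 and 4.3.1]{DZ}.

The function $\Psi$ is continuous, and $(2/d)\log j\to\Psi$ locally uniformly by the previous subsection. Taking $b$ small in \eqref{upperj} shows that, for each $\epsilon>0$, both functions are at most $C_\epsilon+\epsilon u$. Thus Varadhan's lemma applies to $F=\Psi$. Large values of $U_d$ contribute negligibly to both $E[j(W)]$ and $E[e^{(d/2)\Psi(U_d)}]$, so the two have the same exponential rate $\Xi(\theta)$.

\subsection{Proof of Part 2}
It is enough to find $\Theta$ such that, for large $d$, $J(\mu)>1$ whenever $\|\mu\|^2\ge\Theta d$. Indeed, a sequence of points with $J(\mu)\le1$ and $d\to\infty$ would then have a subsequence with $\|\mu\|^2/d\to\theta$, contradicting Part 1.

Put $\zeta=z/s$ and $n=aq$, and let $d$ be large. In the variable $\zeta$, the operator $P_s$ becomes $P_1$. Choose $b_0\in(0,\bar b]$ with $-(q/p)\log(1-pb)\le(q+1/4)b$ on $[0,b_0]$. Splitting the integral of Lemma \ref{lem:h} at $b_0$ gives, for $\zeta>pa$,
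\[
s^ah\le\Gamma(a)\{\zeta-(q+1/2)a\}^{-a}+e^{Ca-b_0\zeta}.
\]
Since $\Gamma(a+1)\ge(a/e)^a$, there is $u_1>p$ such that the last term is at most $\Gamma(a+1)\zeta^{-a-1}$ for $\zeta\ge u_1a$. On this range we obtain $s^ah\le\Gamma(a)(\zeta-c)^{-a}$ with $c=(q+3/4)a$. Consequently
\[
\{s^ah/\Gamma(a)\}^{-q}\ge(\zeta-c)_+^n-(u_1a)^n\qquad\text{for all }\zeta\ge0.
\]

For $0\le\tau\le\tau_1=c/(ap)=1-1/(4p)$, the function $F_\tau=(\zeta-c+ap\tau)_+^n$ satisfies $\cA F_\tau\ge\partial_\tau F_\tau$, because $n+a=ap$. Hence $P_{\tau_1}F_0\ge F_{\tau_1}=\zeta^n$. Jensen's inequality over the remaining time $1/(4p)$ gives $P_1F_0\ge\{\zeta+a/(4p)\}^n$. Also $z^am(z)/\Gamma(a)\ge1-2^ae^{-z/2}$, by Markov's inequality for the gamma distribution. So there is a constant $u_2$ such that, for $z\ge u_2a$,
\[
j\ge(1-2^ae^{-z/2})^q\left\{1+\frac{na}{4p\zeta}-\left(\frac{u_1a}\zeta\right)^n\right\}\ge\left(1-\frac az\right)\left(1+\frac{3a}z\right)\ge1+\frac az.
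\]
The event $\|W-\mu\|>\|\mu\|/2$ has probability at most $2^{d/2}e^{-\|\mu\|^2/16}$. For $\Theta$ large and $\|\mu\|^2\ge\Theta d$, we conclude that
\[
J(\mu)\ge\left(1-e^{-\|\mu\|^2/32}\right)\left(1+\frac{8a}{9\|\mu\|^2}\right)>1.\qquad\qed
\]

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}
\subsection{Part 1, $r>r_*(\alpha)$}
Here $q\le1$ and $A(\bar b)>B(\bar b)$. Take $\theta=s$ and write $u=(1+s)t$ with $t>0$; the point $u=0$ has $I_s(0)=\infty$. Choosing $b=\bar b$ and using $\psi(u)\le-1-\log u$ gives
\[
\Psi(u)\le q\{B(\bar b)-A(\bar b)\}+q(t-1-\log t).
\]
In $I_s(u)$ choose $c=(1/t-1)/(1+s)$. Then $cu=1-t$ and
\[
\log(1+c)+\frac{sc}{1+c}\ge\log\{1+(1+s)c\}=-\log t.
\]
So $I_s(u)\ge t-1-\log t\ge0$. Therefore $\Xi(s)\le q\{B(\bar b)-A(\bar b)\}<0$.

\subsection{Part 1, $r<r_*(\alpha)$}
Now $A<B$ on $(0,\bar b]$. We claim that $\hat A<B$ there. Since $\psi(u)\ge\log\eta(b)-\eta(b)u$, this implies $\Psi>0$. As $I_\theta(1+\theta)=0$, we then have $\Xi(\theta)\ge\Psi(1+\theta)>0$, and Theorem \ref{thm:ld} applies.

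The function $A$ is concave up to $1/(p+\sqrt{pq})$ and convex afterwards, so the graph of $\hat A$ consists of a part of the graph of $A$ and at most one chord. It is therefore enough to find a concave $\Lambda$ with $A<\Lambda\le B$ on $(0,\bar b]$.

The function $B$ is concave up to $b_B=1/(q+\sqrt{pq})$ and convex afterwards, with $\min B'=(\sqrt p+\sqrt q)^2$. If $\bar b\le b_B$, take $\Lambda=B$. Otherwise $b_B<1/p$, which forces $pq>1$ and so $1.6<p\le2$. Let $\mathcal T$ be the tangent to $B$ at $\bar b$. Its slope satisfies $\xi\le B'(1/p)=p+p^2\le6$. The function $\Lambda=\min(B,\mathcal T)$ is concave, because it equals $\mathcal T$ near $b_B$ and on $[b_B,\bar b]$.

It remains to show that $\mathcal T>A$. This holds at $\bar b$ and near $0$. At an interior minimum $b$ of $\mathcal T-A$ we have $A'(b)=\xi$ and $A''(b)\le0$, whence $1/6<b\le1/(p+q)$. By \eqref{BA},
\[
B(b)-A(b)\ge\int_0^{1/6}(1-3t)\rd t=\frac18,
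\]
whereas
\[
B(b)-\mathcal T(b)=\int_b^{\bar b}\{\xi-B'(t)\}\rd t\le\frac{p+p^2-(\sqrt p+\sqrt q)^2}p=\frac{(\sqrt{pq}-1)^2}p<0.11.
\]
So $\mathcal T(b)>A(b)$.

\subsection{Part 2}
Let $p\ge2$ and $T=\beta r$, so that $s\le T/2$. For $u\ge1+s$, choose $b$ with $\eta(b)=1/u$. By \eqref{K}, $\Psi(u)\le K(T/(u-s))$. For $u\le1+s$, choose $b=\bar b$ and use $\psi(u)+u/(1+s)\le0$ to get $\Psi(u)\le K(T)+q\log(1+s)$. In both cases $\Psi(u)\le2\log(1+T)$.

Since $p\log(1+t/p)$ increases with $p$, we have
\[
K(t)\le\begin{cases}\frac53\log(1+t)-2\log(1+t/2),&2\le p\le3,\\ 2\log(1+t)-3\log(1+t/3),&p\ge3.\end{cases}
\]
Thus $K(t)\le-1$ for $t\ge t_0$, where $t_0\ge2$ is an absolute constant. Hence $\Psi\le-1$ on $[s+1,s+T/t_0]$.

Let $T\ge4t_0$ and $1+\theta=s+T/(2t_0)$. From $\log(1+c)\ge c/(1+c)$ we get $I_\theta(u)\ge(\sqrt u-\sqrt{1+\theta})^2$, which is at least $T/(64t_0^2)$ outside that interval. Therefore
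\[
\Xi(\theta)\le\max\{-1,\ 2\log(1+T)-T/(64t_0^2)\}.
\]
This is negative once $T=(1-\alpha)r/2$ exceeds an absolute constant.\qed

\section{Proof of Theorem \ref{thm:super}}\label{app:super}
Fix $t>0$. Write $\ell_0=-m'/m$, $\sigma_0=z\ell_0$ and $\langle f\rangle=P_t[m^pf]/P_t[m^p]$, and put
\[
\ell=-h_t'/h_t,\qquad\sigma=z\ell,\qquad G=\partial_t\log h_t,\qquad S=\langle\sigma_0\rangle,\qquad\bar p=p-1/2.
\]

\begin{lemma}\label{lem:rel}
We have $\ell>0$, $0<S<a$, $S'\ge0$, and
\begin{align}
\sigma'&=(p\sigma-a)\ell-G,\label{r1}\\
tG&=\sigma-S,\label{r2}\\
G&\le qS(1+Lt)\ell-(a-S),\label{r3}\\
\Delta h_t^{1/2}&=h_t^{1/2}(G-\bar p\sigma\ell).\label{r4}
\end{align}
\end{lemma}
\begin{proof}
Integration by parts gives $zm'+am=e^{-z}$. Hence $\sigma_0=a-e^{-z}/m$ is increasing with values in $[0,a)$, and $\cA m/m=-(a-\sigma_0)$. So $0<S<a$. The noncentral chi-square family has monotone likelihood ratio in its noncentrality, and weighting by $m^p$ preserves this property. Thus $S'\ge0$.

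Equation \eqref{r1} is the heat equation for $h_t^p$, and \eqref{r4} follows from it by differentiation. For \eqref{r2}, differentiate the scaling relation $P_t[m^p(c\,\cdot)](z)=h_{ct}^p(cz)$ at $c=1$.

We turn to \eqref{r3}. The functions $\ell_0$ and $-m''/m'$ are the means of $\lambda$ under densities on $(0,1)$ proportional to $\lambda^{a-1}e^{-\lambda z}$ and $\lambda^ae^{-\lambda z}$. They decrease in $z$, from $(d-2)/d$ and $d/(d+2)$ respectively. Since $\cA m^p=pm^p\{q\sigma_0\ell_0-(a-\sigma_0)\}$, Chebyshev's inequality for oppositely monotone functions gives
\[
G=q\langle\sigma_0\ell_0\rangle-(a-S)\le qS\langle\ell_0\rangle-(a-S).
\]
Let $\varphi=-(m^p)'$ and $\Phi=P_t\varphi=ph_t^p\langle\ell_0\rangle$. By Stein's identity,
\[
\nabla h_t^p(x)=-E[(x+\sqrt tZ)\varphi(x+\sqrt tZ)]=-x(\Phi+t\Phi'),
\]
that is, $ph_t^p\ell=\Phi+t\Phi'$. Now $-\varphi'/\varphi=q\ell_0-m''/m'\le L$, so $e^{Lz}\varphi$ is nondecreasing. By \eqref{tilt} with $c=-L$ and stochastic monotonicity of the noncentral chi-square family, $e^{Lz/(1+Lt)}\Phi$ is nondecreasing too. Hence $\Phi+t\Phi'\ge\Phi/(1+Lt)$, or $\langle\ell_0\rangle\le(1+Lt)\ell$. This proves \eqref{r3} and $\ell>0$.
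\end{proof}

By \eqref{r4} we must show that $D=G-\bar p\sigma\ell$ is negative. At $z=0$ we have $tD=-S<0$. Suppose that $D$ has a first zero $z_0$, and put $\rho=\bar pt\ell(z_0)$. At $z_0$, \eqref{r1} and \eqref{r2} become
\[
\sigma'=(\sigma/2-a)\ell,\qquad S=(1-\rho)\sigma.
\]
In particular $\rho<1$ and $\sigma<a/(1-\rho)$. Differentiating $tD=\sigma-S-\bar pt\sigma^2/z$ at $z_0$ gives
\[
0\le tD'\le(1-2\rho)\sigma'+\rho\ell=\ell\{\rho-(a-\sigma/2)(1-2\rho)\}.
\]
If $\rho<1/2$, the bound on $\sigma$ turns this into $2\rho(1-\rho)>a(1-2\rho)^2$, which says $(1-2\rho)^2<1/\delta^2$. In every case, then,
\begin{equation}\label{rho}
\rho>\frac{\delta-1}{2\delta}=\frac a{\delta(\delta+1)}.
\end{equation}

[Case $t\le\beta^2r_d(\alpha)$]\quad At $z_0$, \eqref{r3} and \eqref{rho} give
\[
\bar p<q(1-\rho)(1+Lt)<q(1+Lt)\frac{\delta+1}{2\delta}.
\]
This means $qLt>(p\delta-q)/(\delta+1)$, a contradiction.

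\smallskip
[Case $\chi\le1/4$]\quad Here $q\le1/(2d-1)$ and $n=aq<1$. Put $\lambda_0=a/(a+1)$. By \eqref{r1} and \eqref{r2},
\[
t\sigma'=(p\sigma-a)t\ell-\sigma+S<(p\sigma-a)t\ell-\sigma+a.
\]
When $t\ell=\lambda_0$, the right side equals $\lambda_0-(1-n)\sigma/(a+1)$. At $z=0$ we have $\sigma'=\ell$ and hence $t\ell=S/(a+1)<\lambda_0$. At a first point with $t\ell=\lambda_0$, that is $t\sigma=\lambda_0z$, we would need $t\sigma'\ge\lambda_0$, which is impossible. So $t\ell<\lambda_0$ everywhere. At a first point with $\sigma=a/(1-n)$ we would then have $t\sigma'<0$, which is also impossible. So $\sigma<a/(1-n)$ everywhere.

Let $\kappa=qL/\bar p\le2qd/(d+2)<1$. At $z_0$ we have $G=\bar p\sigma\ell\ge qS\ell$, so \eqref{r3} gives $a-S\le\kappa\rho S$. Therefore
\[
1-n<\frac a\sigma\le(1-\rho)(1+\kappa\rho)\le1-(1-\kappa)\rho.
\]
With \eqref{rho}, this yields $q\delta(\delta+1)>1-\kappa$, and so $q\{d-1+\delta+2d/(d+2)\}>1$. Since $\delta+2d/(d+2)\le d/2+2d/5<d$, this contradicts $q\le1/(2d-1)$.\qed

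\section{Proof of Theorem \ref{thm:barrier}}\label{app:barrier}
Here $a\ge2$ and $q\le1/9$, so that $p^2/(1-pq)<3/2$. Put
\[
N=\frac pq\ge10,\qquad k=\frac{a(a+1)}{a+5/2}.
\]
We work in the variable $\zeta=z/s$, in which $P_s$ becomes $P_1$. For $0\le\tau\le1$ define
\begin{align*}
H_\tau(\zeta)&=\int_0^{s/(1+s)}\eta^{a-1}(1+q\tau\eta)^{kN-a-1}\exp\left(-\frac{\eta\zeta}{1+q\tau\eta}\right)\rd\eta\\
&=\int_0^{\bar b_\tau}b^{a-1}(1-q\tau b)^{-kN}e^{-b\zeta}\rd b,
\end{align*}
where $b=\eta/(1+q\tau\eta)$, $\bar b_\tau\le1/(1+q\tau)$ and $\bar b_1=\bar b$. We shall prove
\begin{equation}\label{two}
P_1[H_1^{-q}]\ge H_0^{-q}\qquad\text{and}\qquad s^ah\le H_1.
\end{equation}
Since $s^{-a}H_0=\int_0^{1/(1+s)}\lambda^{a-1}e^{-\lambda z}\rd\lambda<m$, these two inequalities imply $j>1$.

\subsection{The first inequality in \eqref{two}}
Let $\ell$ and $V$ now denote the mean and variance of $b$ under the density proportional to the second integrand. Differentiating the first integral gives
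\[
\partial_\tau H/H=\{kp-q(a+1)\}\ell+q\zeta(\ell^2+V),\qquad\cA H/H=\zeta(\ell^2+V)-(a+1)\ell.
\]
Hence
\[
(\partial_\tau+\cA)H_\tau^{-q}=pq\,H_\tau^{-q}\{(a+1-k)\ell-\zeta V\}.
\]
If the right side is nonnegative, then $P_\tau[H_\tau^{-q}]$ is nondecreasing in $\tau$, as required. Differentiation under $P_\tau$ is justified because $H_\tau^{-q}$ and its derivatives grow at most polynomially.

Let $\omega(b)=-kN\log(1-q\tau b)$; below, primes on functions of $b$ denote derivatives in $b$. Integrate the derivative of $b^a(b-\ell)e^{\omega(b)-b\zeta}$ over $(0,\bar b_\tau)$. The boundary term is nonnegative, and $(b\omega')'\le kp(1+q\tau)^2$. So
\begin{equation}\label{zV}
\zeta V\le\ell+\operatorname{Cov}(b,b\omega')\le\ell+kp(1+q\tau)^2V.
\end{equation}

Next, $b^2\omega''\le kpq$. The density is therefore proportional to $b^{a_0-1}e^{\vartheta(b)}$, with $a_0=a-kpq>0$ and $\vartheta$ concave. This implies $a_0V\le\ell^2$, a classical type of moment inequality \citep[cf.][]{Borell}, whose proof we include. Let $\varpi$ be $\bar b_\tau$ times the density at $\bar b_\tau$. Integration by parts gives
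\[
E[b\vartheta']=\varpi-a_0,\qquad E[b^2\vartheta']=\varpi\bar b_\tau-(a_0+1)\ell.
\]
Chebyshev's inequality under the size-biased density gives $\ell E[b^2\vartheta']\le E[b^2]E[b\vartheta']$. As $E[b^2]\le\bar b_\tau\ell$, we obtain $a_0E[b^2]\le(a_0+1)\ell^2$, which is the claim.

Adding $V\le\ell(\bar b_\tau-\ell)$ gives $(a_0+1)V\le\ell\bar b_\tau$. Since $a_0+1\ge(a+1)(1-pq)$, \eqref{zV} yields
\[
\frac{\zeta V}\ell\le1+\frac{kp^2}{(a+1)(1-pq)}\le1+\frac{3k}{2(a+1)}=a+1-k.
\]

\subsection{The second inequality in \eqref{two}}
Put $u=pb$ and
\[
\omega_A(u)=-N^{-1}\log(1-u),\qquad\omega_B(u)=-N\log(1-u/N)\ge u,
\]
\[
I_A(u)=\int_0^ut^{a-1}e^{(a+1)\omega_A(t)}\rd t,\qquad I_B(u)=\int_0^ut^{a-1}e^{k\omega_B(t)}\rd t.
\]
By Lemma \ref{lem:h} and an integration by parts against the decreasing function $e^{-u\zeta/p}$, it suffices to show that $I_A\le I_B$ on $[0,p\bar b]$.

The function $(a+1)\omega_A-k\omega_B$ vanishes at $0$. Its derivative has the sign of the affine function $\chi(1-u/N)-k(1-u)$, which is positive at $u=1$. So it changes sign at most once, from negative to positive. It is thus enough to verify $I_A(u)\le I_B(u)$ at a single point $u\in[p\bar b,1]$.

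\smallskip
[Case 1]\quad Take $u=1$. From $1-t\ge(1-t^a)/a$ and Jensen's inequality,
\[
aI_A(1)\le\frac{a^\chi}{1-\chi},\qquad aI_B(1)\ge\exp\left(\frac{ka}{a+1}\right)=\exp\left(\frac{a^2}{a+5/2}\right).
\]
So the stated condition gives $I_A(1)\le I_B(1)$.

Suppose $\chi\le3/4$. Then $-\log(1-\chi)\le1.85\chi$ by convexity. Also $\log a\le0.37a$ and $\chi\le(a+1)/10$. The condition therefore follows from
\[
\min\left\{\frac{a+1}{10},\frac34\right\}\frac{(0.37a+1.85)(a+5/2)}{a^2}\le1.
\]
The left side is convex on $[2,6.5]$, is below $0.88$ at both ends, and decreases for $a\ge6.5$.

\smallskip
[Case 2]\quad Take $u_*=pb_*\ge p\bar b$ and let $\Omega=\omega_A(u_*)=\omega_B(u_*)$. Since $\omega_A(0.99)<0.47<\omega_B(0.99)$, we have $\Omega\ge u_*>0.99$. Put $T=1/(1-u_*)=e^{N\Omega}$. For $\chi\ge3/4$,
\[
\chi\int_1^Tt^{-\chi}\rd t=1-T^{1-\chi}+\int_1^Tt^{-\chi}\rd t\le4T^{1/4}.
\]
Hence
\[
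I_A(u_*)\le u_*^{a-1}T^{\chi-1}\int_1^Tt^{-\chi}\rd t\le\frac4\chi\,u_*^{a-1}e^{(a+1)\Omega}T^{-3/4}.
\]
Since $\omega_B'\le p$ on $[0,1]$, we have $\omega_B(t)\ge\Omega+p\log(t/u_*)$ for $t\le u_*$. So
\[
I_B(u_*)\ge\frac{u_*^ae^{k\Omega}}{a+kp}\ge\frac{u_*^ae^{k\Omega}}{(1+p)N\chi}.
\]
Finally, $a+1-k<5/2$, $p\le10/9$ and $N\ge10$ give
\[
\frac{I_A(u_*)}{I_B(u_*)}\le\frac{4(1+p)N}{u_*}e^{-(3N/4-5/2)\Omega}\le8.6\,Ne^{-0.99(3N/4-5/2)}\le86\,e^{-4.95}<1.\qquad\qed
\]

\end{document}
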